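\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Growth rate of the communication cost of quantum steering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No finite classical message reproduces the steering of a pure entangled state exactly. Here we ask, for arbitrary states, how fast the message must grow as the tolerated error $\epsilon$ tends to zero. We prove that every finite-dimensional bipartite state has a growth exponent $\kappa$, so that the cost is $(\kappa+o(1))\log_2(1/\epsilon)$ bits. When either party holds a qubit, we find the cost of every state up to an additive constant. It is bounded, or $\log_2\log_2(1/\epsilon)$, or $(1-1/k)\log_2(1/\epsilon)$, where $k\in\{2,3,\dots,\infty\}$ is read off from a matrix pencil. In higher dimensions, no cost diverges more slowly than $\log_2\log_2(1/\epsilon)$, the rank decides which regime a generic state belongs to, and the exponent can depend on the direction of steering.
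\end{abstract}

\maketitle

Quantum steering \cite{schrodinger,wiseman07} is the ability of one observer, Alice, to prepare ensembles for a distant observer, Bob, that no ensemble fixed in advance can account for. One way to grade this effect is to take the entanglement away, let Alice send Bob a classical message instead, and ask how long the message has to be. For Bell correlations, one bit suffices for projective measurements on a singlet \cite{tonerbacon}, while finite messages were recently shown to fail in higher dimensions \cite{degois}.

For steering, Sainz \emph{et al.}~\cite{sainz} proved that exact simulation requires infinite communication for every pure entangled state (see also Ref.~\cite{nagy}) and for the antisymmetric state. They also asked for upper bounds on the cost. Which states have infinite cost can now be deduced from work on steerability. Zhang and Chen \cite{zhangchen} showed that a product vector in the kernel of the state, together with one nonzero matrix element, rules out every finite measure of hidden states (see Ref.~\cite{songbae1} for two qubits). Song and Bae \cite{songbae2} proved that otherwise all of Bob's conditional states are mixtures of finitely many fixed ones.

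The label ``infinite'', however, covers very different states. Every state has a finite cost once an error $\epsilon>0$ is tolerated, and states can be compared by how fast this cost diverges. The only sharp rate we know of in this setting concerns the set of all pure states of a qudit. Its simulation at visibility $v$ takes a number of messages of order $(1-v)^{-(d-1)}$ \cite{svegborn}.

Here we study the rate for arbitrary mixed states. We first show that every state has a well-defined growth exponent. We then determine the cost of all qubit-qudit states up to an additive constant. For instance, a Bell pair costs $\log_2(1/\epsilon)$ bits, half as many after amplitude damping, and only $\log_2\log_2(1/\epsilon)$ after partial dephasing, although the exact cost is infinite in all three cases. Finally we turn to higher dimensions, where we treat generic states of each rank and find that the rate can depend on who steers whom.

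\emph{Scenario.}--- Alice and Bob share a state $\rho$ on $\mathbb C^m\otimes\mathbb C^n$. A referee asks Alice for a measurement $x$, hears her outcome $a$, and collects Bob's system. This defines the assemblage
\begin{equation}
\sigma_{a|x}=\tr_{\rm A}[\rho\,(M_{a|x}\otimes\openone)]=p(a|x)\,\hat\sigma_{a|x},
\end{equation}
where a hat denotes normalisation. The setting $x$ ranges over any fixed set of POVMs that contains all rank-1 projective measurements. Our lower bounds use only the latter, and our protocols work for all POVMs.

In a simulation, the players share a random variable $\lambda$. Alice chooses her outcome and a message $i\in\{1,\dots,N\}$, and Bob hands over a state $\omega_{i,\lambda}$:
\begin{equation}\label{sim}
\sigma^{\rm sim}_{a|x}=\sum_{i=1}^N\int d\mu(\lambda)\,q(a,i|x,\lambda)\,\omega_{i,\lambda}.
\end{equation}
This is the model of Ref.~\cite{sainz}, once Alice's private randomness is included in $\lambda$. The simulation has error $\epsilon$ if it reproduces $p(a|x)$ exactly and
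$\frac12\|\hat\sigma^{\rm sim}_{a|x}-\hat\sigma_{a|x}\|_1\le\epsilon$
whenever $p(a|x)>0$. Let $N(\epsilon)$ be the least number of messages that achieves this. The cost is $t(\epsilon)=\log_2N(\epsilon)$ bits.

We assume that both reduced states have full rank. This loses nothing, since Alice's measurements induce POVMs on her support and Bob can map his states into his. Let $p_0>0$ be the smallest eigenvalue of $\rho_{\rm A}$. For a vector $\phi\in\mathbb C^m$ put $\sigma_\phi=\bra\phi\rho\ket\phi$, an operator on Bob's space. Every conditional state lies in the convex hull $K$ of the states $\hat\sigma_\phi$. We fix a matrix $L$ with $L^\dagger L=\rho$, so that $\|L\|\le1$ and
\begin{equation}
\bra\chi\sigma_\phi\ket\eta=\langle L(\phi\otimes\chi),L(\phi\otimes\eta)\rangle .
\end{equation}
Throughout, $\epsilon$ is small, $\|\cdot\|$ is the operator or Euclidean norm, and $y_+=\max(y,0)$. The positive constants $c,C$ may depend on $\rho$ but not on $\epsilon$, and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

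\emph{A growth exponent for every state.}--- The quantity $N(\epsilon)$ is an optimum over protocols of unbounded complexity, and its growth might oscillate between different powers. Our first result excludes this.

\begin{result}\label{res1}
For every bipartite state of finite dimension, the limit
\begin{equation}
\kappa(\rho)=\lim_{\epsilon\to0}\frac{t(\epsilon)}{\log_2(1/\epsilon)}
\end{equation}
exists and is the same for projective and general measurements. It satisfies $\kappa\le S-1$, where $S$ is the Schmidt number of $\rho$. If the entries of $\rho$ are algebraic numbers, $\kappa$ can be computed to any prescribed precision.
\end{result}

\begin{proof}
We first replace protocols by a linear program. For Hermitian $H$ let $h(H)=\max_{\hat\sigma\in K}\tr(H\hat\sigma)$. Let $R(\epsilon)$ be the least total mass of a positive measure $\nu$ on Bob's states such that
\begin{equation}\label{LP}
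\int(\tr H\omega)_+\,d\nu(\omega)\ge h(H)-\epsilon\|H\|\quad\text{for all }H.
\end{equation}
We claim that
\begin{equation}\label{NR}
p_0R(2\epsilon)\le N(\epsilon),\qquad N(2\epsilon)\le\big\lceil2R(\epsilon)\ln\tfrac1\epsilon\big\rceil .
\end{equation}

Given a protocol, let $\nu$ be the sum over $i$ of the distributions of $\omega_{i,\lambda}$. Its mass is $N$, and Eq.~\eqref{sim} gives $\tr(H\sigma^{\rm sim}_{a|x})\le\int(\tr H\omega)_+d\nu$. Choose a rank-1 outcome at which $h(H)$ is attained. It has probability at least $p_0$, so $\nu/p_0$ satisfies Eq.~\eqref{LP} with $2\epsilon$ in place of $\epsilon$.

Conversely, let $\nu$ satisfy Eq.~\eqref{LP} with mass $R$. The left-hand side of Eq.~\eqref{LP} is the support function of the compact convex set $\{\int f(\omega)\,\omega\,d\nu:0\le f\le1\}$. Hence every $\hat\sigma\in K$ is within $\epsilon$, in trace norm, of some $X=\int f\omega\,d\nu$. Then $\tr X\ge1/2$ and $\frac12\|\hat X-\hat\sigma\|_1\le\epsilon$.

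The players now use rejection sampling, as in Ref.~\cite{steiner}. They share $\lceil2R\ln(1/\epsilon)\rceil$ independent samples from $\nu/R$. Alice draws $a$ from $p(a|x)$ and takes the function $f$ that belongs to $\hat\sigma_{a|x}$. She accepts each sample $\omega$ with probability $f(\omega)$ and sends the index of the first accepted one, or an arbitrary index if there is none. The latter happens with probability at most $\epsilon$, and otherwise Bob's average state is $\hat X$. This proves Eq.~\eqref{NR}.

It remains to show that $\ln R(\epsilon)/\ln(1/\epsilon)$ converges. The program \eqref{LP} has infinitely many variables, so quantifier elimination does not apply to it directly. In App.~\ref{appA} we solve it, up to an arbitrarily small power of $1/\epsilon$, by an iteration whose number of rounds does not depend on $\epsilon$. Up to logarithms, each round produces semialgebraic functions, and these obey power laws. This gives both the limit and its computability. The bound by the Schmidt number is Eq.~\eqref{schmidt} in App.~\ref{appB}.
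\end{proof}

The same rates govern the \emph{exact} simulation of noisy states. Let $N'(\epsilon)$ be the number of messages needed to simulate $(1-\epsilon)\rho+\epsilon\rho_{\rm A}\otimes\openone/n$ without error. Then
\begin{equation}\label{noise}
N(\epsilon)\le N'(\epsilon)\le N\big(\tfrac{\epsilon}{2n}\big)+C .
\end{equation}
The first inequality is immediate. For the second, the players run a protocol for $\rho$ with error $\epsilon/2n$. With probability $\epsilon$, Alice discards its message and has Bob prepare
$\openone/n+(1-\epsilon)(\hat\sigma_{a|x}-\hat\sigma^{\rm sim}_{a|x})/\epsilon$
instead. This state lies between $\openone/2n$ and $2\openone/n$, so it is a mixture of $C$ fixed states (App.~\ref{appB}).

\emph{States with a qubit on one side.}--- We now determine the cost when either party holds a qubit, in terms of two properties of the state. The first is the condition of Refs.~\cite{zhangchen,songbae2}, which makes sense in any dimension:
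\begin{equation}\label{cond}
\rho\ket{\phi,\chi}=0\ \Rightarrow\ \bra{\phi,\eta}\rho\ket{\phi',\chi}=0\ \text{ for all }\phi',\eta .
\end{equation}
It is unchanged when the parties are exchanged.

The second is an integer. For a unit vector $u$ of the qubit, let $s(u)$ be the smallest eigenvalue of $\bra u\rho\ket u$, an operator on the other system. Then $\sqrt{s(u)}$ is the smallest singular value of the map $v\mapsto L(u\otimes v)$. This map is a matrix pencil, linear in $u$, whose maximal minors are homogeneous polynomials. So $s$ either vanishes identically or has finitely many zeros on the Bloch sphere.

In the second case, write $u\propto u_0+zu_1$ near a zero $u_0$, with $u_1\perp u_0$. The local Smith form \cite{gohberg} expresses the pencil as $E(z)D(z)F(z)$. Here $E$ and $F$ are holomorphic and invertible near $z=0$, and $D$ is a rectangular diagonal matrix with entries $z^{k_1},z^{k_2},\dots$. Hence $s\asymp|z|^{2\max k_j}$.

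We define the \emph{contact order} $k$ as the largest $k_j$ over all zeros, that is, the size of the largest Jordan block of the pencil. We set $k=0$ if $s$ has no zero, and $k=\infty$ if $s\equiv0$.

\begin{result}\label{res2}
Let one party hold a qubit and the other a system of any finite dimension. Exactly one of the following cases occurs, and it applies to both directions of steering.

(i) Condition \eqref{cond} holds, and a finite message simulates steering exactly.

(ii) Condition \eqref{cond} fails, $k=1$, and
\begin{equation}
t(\epsilon)=\log_2\log_2(1/\epsilon)+O(1).
\end{equation}

(iii) The contact order satisfies $2\le k\le\infty$, and
\begin{equation}
t(\epsilon)=\Big(1-\frac1k\Big)\log_2(1/\epsilon)+O(1).
\end{equation}
\end{result}

\begin{proof}
We use three lemmas from App.~\ref{appB}. Whichever party holds the qubit, Lemma~\ref{nets} gives
\begin{equation}
N(\epsilon)\le C\int\frac{du}{s(u)+\epsilon},
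\end{equation}
with the uniform measure on the Bloch sphere. A zero of order $k'$ contributes at most $C\int_{|z|\le1}d^2z/(|z|^{2k'}+\epsilon)$. This is $O(\ln(1/\epsilon))$ for $k'=1$ and $O(\epsilon^{-(1-1/k')})$ for $k'\ge2$. If $s\equiv0$, the integral is $1/\epsilon$. This proves the upper bounds in (ii) and (iii). Lemma~\ref{gap} gives (i) and the lower bound in (ii).

For the lower bound in (iii), we need a vector polynomial $v(z)$ with $v(0)\ne0$ and
\begin{equation}
L\big((u_0+zu_1)\otimes v(z)\big)=O(|z|^k).
\end{equation}
For finite $k$, take the column of $F(z)^{-1}$ that corresponds to the entry $z^k$, and truncate its Taylor series. For $k=\infty$, take a polynomial kernel vector of the pencil and divide out any common power of $z$. The left-hand side then vanishes identically.

Now $L(u_1\otimes v(0))\neq0$. Otherwise $L(u\otimes v(0))$ would vanish for all $u$, and a reduced state would be singular. Since $k\ge2$, differentiating at zero gives $L(u_0\otimes v'(0))=-L(u_1\otimes v(0))\ne0$. Thus Lemma~\ref{curves} applies in both directions and yields $N(\epsilon)\ge c\,\epsilon^{-(1-1/k)}$.

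Finally, $k=0$ makes condition \eqref{cond} vacuous. So the cases are exhaustive, and the different rates make them exclusive.
\end{proof}

Every contact order occurs. On $\mathbb C^2\otimes\mathbb C^k$, take the equal mixture of the unnormalised vectors $\ket{1,j}+\ket{0,j+1}$, for $1\le j<k$, and $\ket{1,k}$. Its pencil is a single Jordan block of size $k$.

Two qubits already show four behaviours. A Bell pair $\ket{\Phi^+}$ has $k=\infty$. Amplitude damping of strength $0<\gamma<1$ gives a pencil proportional to
\begin{equation}
\begin{pmatrix}1&\sqrt{1-\gamma}\,z\\ \sqrt\gamma\,z&0\end{pmatrix},
\end{equation}
so $k=2$ and $\kappa=1/2$. An unequal proper mixture of $\ket{\Phi^+}$ and $\ket{\Phi^-}$ has $k=1$, $\rho\ket{01}=0$ and $\bra{00}\rho\ket{11}\neq0$, so it falls under (ii). Any amount of white noise gives $k=0$.

For pure two-qubit states, Result~\ref{res2} corrects Result 4 of Ref.~\cite{sainz}, which asserts a lower bound of about $\log_2(1/\epsilon^2)$. The last step of that argument allows at most $2^t$ mixtures of Bob's $2^t$ states. In fact Alice can vary the mixing weights continuously, and $O(1/\epsilon)$ states suffice.

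\emph{Higher dimensions.}--- The same tools give rates beyond qubits. Below, ``almost every state of rank $r$'' refers to $\rho\propto L^\dagger L$ with $L$ a complex Gaussian $r\times mn$ matrix, where $m,n\ge2$.

\begin{result}\label{res3}
(i) In any dimension, a state that violates condition \eqref{cond} has $t(\epsilon)\ge\log_2\log_2(1/\epsilon)-O(1)$. All other states have finite exact cost.

(ii) A pure state of Schmidt rank $d$ has $N(\epsilon)\asymp\epsilon^{-(d-1)}$. The antisymmetric state of two qudits has $N(\epsilon)\asymp1/\epsilon$ for every $d\ge2$.

(iii) Almost every state of rank $r$ has
\begin{align*}
&\text{finite exact cost} &&\text{if } r>m+n-2,\\
&t(\epsilon)=\log_2\log_2(1/\epsilon)+O(1)&&\text{if } r=m+n-2,\\
&\kappa\ge1&&\text{if } r<m+n-2 .
\end{align*}
In the last case, $\kappa=1$ whenever $r\ge n-2+m/2$.
\end{result}

The proof is given in App.~\ref{appC}. In part (i), the criterion for finiteness is due to Refs.~\cite{zhangchen,songbae2}. What is new is the lower bound on the rate, which part (iii) shows to be optimal in all dimensions. Part (ii) makes Results 1 and 2 of Ref.~\cite{sainz} quantitative, and its pure-state exponent agrees with Ref.~\cite{svegborn}.

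Whether the cost is finite never depends on the direction of steering. With a qubit on one side, neither does the rate. Our last result shows that this symmetry is lost in higher dimensions.

\begin{result}\label{res4}
Consider the rank-2 state on $\mathbb C^3\otimes\mathbb C^4$
\begin{equation}
\rho=\frac16\sum_{j=0}^1\ketbra{\psi_j}{\psi_j},\qquad\ket{\psi_j}=\sum_{i=0}^2\ket{i,i+j}.
\end{equation}
Its exponent is $2$ when Alice steers Bob, and $1$ when Bob steers Alice.
\end{result}

The proof is given in App.~\ref{appD}. Since the Schmidt number is symmetric, this example also shows that the bound $\kappa\le S-1$ can be strict.

\emph{Conclusion.}--- We showed that the communication cost of steering has a growth exponent for every finite-dimensional state. For qubit-qudit states we determined the cost up to an additive constant. States with infinite exact cost thereby split into infinitely many classes, and by Eq.~\eqref{noise} the same classes describe the exact cost under weak noise.

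We have no closed formula for $\kappa$ in general dimension. Our proof presents it as a limit of rational numbers, and we do not know whether it is always rational. We also do not know whether $\kappa=0$ forces $t(\epsilon)=O(\log\log(1/\epsilon))$, as it does when one party holds a qubit. Finally, our constants depend on the state, and it would be useful to control them as the dimension grows.

\appendix

\section{Details of the proof of Result \ref{res1}}\label{appA}

We prove that $\ln R(\epsilon)/\ln(1/\epsilon)$ converges. Two known ideas enter. In distributed computing, covering programs are solved to within a small power of their size by a bounded number of local rounds \cite{kuhn}. In real geometry, integration of semialgebraic functions introduces logarithms in a controlled way \cite{comte}. We prove the versions that we need.

\emph{A regular program.}-- Let $\mathcal D$ be the set of Bob's states, with the trace norm. Let $\mathcal B$ be the set of Hermitian $H$ with $\|H\|\le1$. Give both their normalised Lebesgue measures. Both are convex, with diameter $2$ and dimension at most $n^2$. Shrinking either set towards one of its points shows that every ball of radius $y\le1$ centred in it has measure at least $(y/2)^{n^2}$.

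In particular, $\mathcal D$ has an $\epsilon$-net with at most $(4/\epsilon)^{n^2}$ points. The counting measure on this net satisfies Eq.~\eqref{LP}, so $R(\epsilon)\le(4/\epsilon)^{n^2}$. Taking $H=\openone$ gives $R(\epsilon)\ge1/2$.

Put $M=n^2+2$ and $\theta=\epsilon^M$, and define on $\mathcal D\times\mathcal B$
\begin{equation}
A(\omega,H)=\frac{(\tr H\omega)_++\theta}{(h(H)-\epsilon)_++\theta}.
\end{equation}
Then $\theta/2\le A\le2/\theta$. Moving $\omega$ by at most $\theta$ changes $A$ by a factor of at most $2$. Moving $H$ by at most $\theta$ changes it by a factor of at most $4$.

Let $Q(\epsilon)$ be the least mass of a measure with $\int A(\omega,H)\,d\nu(\omega)\ge1$ for all $H\in\mathcal B$. We call such a measure feasible. We have
\begin{equation}\label{RQ}
R(2\epsilon)\le Q(\epsilon)\le2R(\epsilon).
\end{equation}
Indeed, twice a solution of Eq.~\eqref{LP} has mass at least $1$ and is feasible. Hence $\theta Q\le\epsilon$ for small $\epsilon$. An optimal feasible measure therefore satisfies $\int(\tr H\omega)_+d\nu\ge h(H)-2\epsilon$ on $\mathcal B$, which gives the first inequality by homogeneity.

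\emph{A bounded number of rounds.}-- Fix an integer $\ell\ge2$, and let $\|\cdot\|_\ell$ denote the $L^\ell$ norm on $\mathcal D$. Starting from $w_0=1$ on $\mathcal B$, define
\begin{align}
D_j(\omega)&=\int A(\omega,H)\,w_j(H)\,dH,\nonumber\\
T_j&=\frac{\int w_j\,dH}{\|D_j\|_\ell},\nonumber\\
d\nu_j(\omega)&=\epsilon^{-1/\ell}\,T_j\,\frac{D_j(\omega)^{\ell-1}\,d\omega}{\int D_j^{\ell-1}\,d\omega},\label{iter}\\
b_j(H)&=\int A(\omega,H)\,d\nu_j(\omega),\nonumber\\
w_{j+1}&=\frac{w_j}{1+b_j}.\nonumber
\end{align}
Thus $w_j$ weights the constraints that are still poorly satisfied, and $\nu_j$ favours the states that serve them best.

First we bound $T_j$. Every feasible $\nu$ satisfies $\int w_j\,dH\le\int D_j\,d\nu$, so $\int w_j\,dH\le Q\max D_j$. Also, $D_j$ is at least half its maximum on a ball of radius $\theta$. Therefore
\begin{equation}\label{Tupper}
T_j\le2\,(2/\theta)^{n^2/\ell}\,Q .
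\end{equation}

Next, $D_j$ decreases quickly. By Fubini's theorem,
\begin{equation}
\int D_{j+1}\,d\nu_j=\int b_jw_{j+1}\,dH\le\int w_j\,dH=T_j\|D_j\|_\ell .
\end{equation}
Insert the definition of $\nu_j$. Using $D_{j+1}\le D_j$ and $\int D_j^{\ell-1}d\omega\le\|D_j\|_\ell^{\ell-1}$, we find
\begin{equation}
\|D_{j+1}\|_\ell^\ell\le\int D_{j+1}D_j^{\ell-1}\,d\omega\le\epsilon^{1/\ell}\,\|D_j\|_\ell^\ell .
\end{equation}
After $J=\ell^2[M(n^2+2)+1]$ rounds this gives
\begin{equation}\label{Dsmall}
\|D_J\|_\ell\le\frac2\theta\,\epsilon^{J/\ell^2}=2\epsilon\,\theta^{n^2+1}.
\end{equation}

It follows that $\sum_{j<J}\nu_j$ is feasible for small $\epsilon$. Suppose instead that $\sum_{j<J}b_j(H_0)<1$ for some $H_0$. On the ball of radius $\theta$ around $H_0$ we then have $b_j\le4$ for all $j<J$, and so $w_J\ge5^{-J}$. Hence $D_J\ge5^{-J}(\theta/2)^{n^2+1}$ everywhere. This contradicts Eq.~\eqref{Dsmall} for small $\epsilon$, because $J$ is fixed.

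The mass of this measure is $\epsilon^{-1/\ell}T$, where $T=\sum_{j<J}T_j$. Together with Eq.~\eqref{Tupper}, we obtain
\begin{equation}\label{sandwich}
\epsilon^{1/\ell}\,Q\le T\le C_\ell\,\epsilon^{-Mn^2/\ell}\,Q ,
\end{equation}
with $C_\ell$ independent of $\epsilon$.

\emph{Power laws.}-- We use three standard facts about semialgebraic sets \cite{basu}. They are closed under quantifiers, by an effective procedure. The members of a semialgebraic family of subsets of $[0,1]$ are unions of boundedly many intervals, whose endpoints depend semialgebraically on the parameters. A positive semialgebraic function of one variable is asymptotic, as $\epsilon\to0$, to a constant times a rational power of $\epsilon$.

Put $\Lambda=\ln(1/\epsilon)$. Call a positive measurable function $F(\epsilon,u)$ \emph{tame} if there are a semialgebraic function $G(\epsilon,u)$ and an integer $g$ such that
\begin{equation}
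\epsilon^g\le G\le\epsilon^{-g},\qquad\Lambda^{-g}\le F/G\le\Lambda^g
\end{equation}
for all small $\epsilon$ and all $u$. Sums, products and rational powers of tame functions are tame.

Integration over $\mathcal D$ or $\mathcal B$ also preserves tameness. It suffices to integrate $G$. Extend it by the value $\epsilon^g$ to a cube containing the domain, which changes the integral by at most a constant factor. We may then integrate one coordinate $y\in[0,1]$ at a time. Define
\begin{equation}
W=\sup_{\xi>0}\ \xi\,\big|\{y\in[0,1]:G\ge\xi\}\big|,
\end{equation}
where $|\cdot|$ denotes length. By the first two facts, $W$ is a semialgebraic function of the remaining variables. Moreover $\epsilon^g\le W\le\epsilon^{-g}$, and
\begin{equation}
W\le\int_0^1G\,dy\le\epsilon^g+\int_{\epsilon^g}^{\epsilon^{-g}}\frac W\xi\,d\xi\le(1+2g\Lambda)\,W .
\end{equation}
So the integral is tame.

The function $h$ is semialgebraic, and hence $A$ is tame. By induction, so is every quantity in Eq.~\eqref{iter}, and so is $T$. The third fact now shows that $\ln T/\Lambda$ tends to a rational number $\kappa_\ell$. By Eq.~\eqref{sandwich},
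\begin{equation}
\kappa_\ell-\frac{Mn^2}\ell\le\liminf_{\epsilon\to0}\frac{\ln Q}\Lambda\le\limsup_{\epsilon\to0}\frac{\ln Q}\Lambda\le\kappa_\ell+\frac1\ell .
\end{equation}
As $\ell$ is arbitrary, $\ln Q/\Lambda$ converges. By Eqs.~\eqref{RQ} and \eqref{NR}, $\ln R/\Lambda$ and $\ln N/\Lambda$ have the same limit $\kappa$. This limit depends only on $K$, and not on the class of measurements.

If $\rho$ has algebraic entries, quantifier elimination computes all the comparison functions $G$, and hence $\kappa_\ell$. Since $|\kappa-\kappa_\ell|\le Mn^2/\ell$, this computes $\kappa$ to any precision.

\section{Bounds on the number of messages}\label{appB}

Our protocols rest on two observations. First, suppose that the convex hull of $N$ states comes within trace distance $\epsilon$ of every $\hat\sigma_\phi$. Then $N(\epsilon)\le N$, since Alice can draw $a$ and then draw the message from the appropriate convex weights.

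Second, for every $\tau\ge0$ the operator interval $[\tau/2,2\tau]$ lies in a cone generated by positive operators whose number is bounded in terms of $n$ only. For $\tau=\openone$ this holds because the interval is a compact subset of the interior of the positive cone. The general case follows by conjugating with $\tau^{1/2}$.

Our lower bounds use the following consequence of Eq.~\eqref{LP}. For any family of Hermitian operators $H_z$ and any finite measure $dz$,
\begin{equation}\label{dual}
R(\epsilon)\ge\frac{\int\big[h(H_z)-\epsilon\|H_z\|\big]\,dz}{\max_\psi\int\bra\psi H_z\ket\psi_+\,dz}.
\end{equation}
Pure states $\psi$ suffice in the denominator by convexity. The bound passes to $N$ through Eq.~\eqref{NR}.

\begin{lemma}\label{nets}
For unit vectors, let $s_{\rm A}(\phi)$ and $s_{\rm B}(\chi)$ be the smallest eigenvalues of $\bra\phi\rho\ket\phi$ and $\bra\chi\rho\ket\chi$. There is a set of at most
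\begin{equation}
C\int\frac{d\phi}{[s_{\rm A}(\phi)+\epsilon]^{m-1}}
\end{equation}
states whose convex hull comes within trace distance $\epsilon$ of every point of $K$. If $n=2$, there is also such a set with at most $C\int d\chi/[s_{\rm B}(\chi)+\epsilon]$ states.
\end{lemma}

\begin{proof}
On projective space use the metric $\dist(\phi,\phi')=\min_\alpha\|\phi-e^{i\alpha}\phi'\|$. The function $y(\phi)=\sqrt{s_{\rm A}(\phi)+\epsilon}$ is 1-Lipschitz, because $\sqrt{s_{\rm A}(\phi)}=\min_{\|\chi\|=1}\|L(\phi\otimes\chi)\|$.

Choose a maximal family of disjoint balls with centres $\phi_i$ and radii $y(\phi_i)/16$. Each ball has measure at least $c\,y(\phi_i)^{2(m-1)}$, and $y\le2y(\phi_i)$ on it. So the number of balls is at most $C\int y^{-2(m-1)}d\phi$. By maximality, every $\phi$ has an index $i$ with $\dist(\phi,\phi_i)\le[y(\phi)+y(\phi_i)]/16$. The Lipschitz property then gives
\begin{equation}\label{near}
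\dist(\phi,\phi_i)\le\tfrac14\min\{y(\phi),y(\phi_i)\}.
\end{equation}

Write $\sigma_\phi+\epsilon\openone=B_\phi^\dagger B_\phi$, with $B_\phi\chi=(L(\phi\otimes\chi),\sqrt\epsilon\,\chi)$. For a suitable phase of $\phi$, Eq.~\eqref{near} gives
\begin{equation}
\|(B_\phi-B_{\phi_i})\chi\|\le\tfrac14y(\phi_i)\|\chi\|\le\tfrac14\|B_{\phi_i}\chi\| .
\end{equation}
Hence $\sigma_\phi+\epsilon\openone$ lies in $[\tau_i/2,2\tau_i]$, where $\tau_i=\sigma_{\phi_i}+\epsilon\openone$. So a bounded number of states per ball generates all these operators. After normalisation, $\sigma_\phi+\epsilon\openone$ is within $n\epsilon/p_0$ of $\hat\sigma_\phi$. Rescaling $\epsilon$ by a constant proves the first claim.

For $n=2$, construct in the same way points $\chi_i$ for $y=\sqrt{s_{\rm B}+\epsilon}$, and let $\omega_i$ be the pure state orthogonal to $\chi_i$. Given $\hat\sigma\in K$, put $\tilde\sigma=(1-2\epsilon)\hat\sigma+\epsilon\openone$. Since $\bra\chi\hat\sigma\ket\chi\ge s_{\rm B}(\chi)$, Eq.~\eqref{near} gives, for every unit $\chi$,
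\begin{equation}
\min_i\bra\chi\omega_i\ket\chi\le\frac{s_{\rm B}(\chi)+\epsilon}{16}\le\bra\chi\tilde\sigma\ket\chi .
\end{equation}
Every Hermitian $2\times2$ matrix is a nonnegative multiple of some $\ketbra\chi\chi$ plus a multiple of $\openone$. So no hyperplane separates $\tilde\sigma$ from the $\omega_i$, and $\tilde\sigma$ lies in their convex hull. It is within $\epsilon$ of $\hat\sigma$.
\end{proof}

A state of Schmidt number $S$ is a finite mixture of pure states of Schmidt rank at most $S$. Its conditional states are mixtures of theirs. Applying Lemma~\ref{nets} to each pure state on its local supports, and taking the union of the resulting sets, gives
\begin{equation}\label{schmidt}
N(\epsilon)\le C\,\epsilon^{-(S-1)} .
\end{equation}

\begin{lemma}\label{gap}
If condition \eqref{cond} holds, then $N(0)<\infty$. Otherwise $N(\epsilon)\ge c\ln(1/\epsilon)$.
\end{lemma}

\begin{proof}
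The first statement is the argument of Song and Bae \cite{songbae2}, which we recall. Expand $\sigma_{\phi+\xi}=\sigma_\phi+Y+\sigma_\xi$, with $Y=\bra\phi\rho\ket\xi+\bra\xi\rho\ket\phi$. If $\sigma_\phi\chi=0$, then $\rho\ket{\phi,\chi}=0$, and condition \eqref{cond} gives $Y\chi=0$. Therefore $\sigma_\phi+Y\in[\sigma_\phi/2,2\sigma_\phi]$ for all $\xi$ in a ball whose radius depends on $\phi$ and may be taken below $1/2$.

Cover the unit sphere with finitely many of the corresponding balls around vectors $\phi$. Let $\mathcal K$ be a finitely generated cone of positive operators that contains their intervals. Let $\Delta$ be the largest distance from $\mathcal K$ of $\sigma_\phi$ over unit $\phi$. In the expansion only $\sigma_\xi$ can lie outside $\mathcal K$, and it is quadratic in $\xi$. Thus $\Delta\le\Delta/4$, so $\Delta=0$ and $K\subset\mathcal K$.

For the second statement we turn the obstruction of Refs.~\cite{zhangchen,songbae1} into a steering inequality. Choose unit vectors with $\rho\ket{\phi,\chi}=0$ and $\bra{\phi,\eta}\rho\ket{\phi',\chi}>0$. There are constants $c_1,C_1,z_0>0$ such that, for real $0<z\le z_0$, the state $\hat\sigma_z=\hat\sigma_{\phi+z\phi'}$ satisfies
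\begin{equation}
\mathrm{Re}\bra\eta\hat\sigma_z\ket\chi\ge c_1z,\qquad\bra\chi\hat\sigma_z\ket\chi\le C_1z^2 .
\end{equation}
With $\alpha=c_1/2C_1$ and $\beta=c_1/2$, define
\begin{equation}
H_z=\frac{\ketbra\chi\eta+\ketbra\eta\chi}z-\alpha\frac{\ketbra\chi\chi}{z^2}-\beta\openone .
\end{equation}
Then $h(H_z)\ge\tr(H_z\hat\sigma_z)\ge c_1$ and $\|H_z\|\le C/z^2$. Hence $h(H_z)-\epsilon\|H_z\|\ge c_1/2$ for $C\sqrt\epsilon\le z\le z_0$.

Use the counting measure on the powers of $2$ in this range, of which there are at least $c\ln(1/\epsilon)$. For a unit vector $\psi$, put $y=|\langle\chi|\psi\rangle|/z$. Then
\begin{equation}
\bra\psi H_z\ket\psi\le2y-\alpha y^2-\beta .
\end{equation}
The right-hand side is at most $1/\alpha$, and it is positive only if $\beta/2<y<2/\alpha$. This happens for a bounded number of the chosen $z$. So the denominator in Eq.~\eqref{dual} is bounded, which proves the claim.
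\end{proof}

\begin{lemma}\label{curves}
Let $2\le k\le\infty$. Suppose that vector polynomials $\phi(z)$ and $\chi(z)$ in a complex variable satisfy
\begin{equation}
L(\phi(z)\otimes\chi(z))=O(|z|^k),\quad L(\phi(0)\otimes\chi'(0))\ne0 ,
\end{equation}
where the first expression vanishes identically if $k=\infty$. Then $N(\epsilon)\ge c\,\epsilon^{-(1-1/k)}$.
\end{lemma}

\begin{proof}
Let $z$ range over the disc $|z|\le\epsilon^{1/2k}$, or over a small fixed disc if $k=\infty$, with the area measure. On this disc the state $\hat\sigma_{\phi(z)}$ has expectation at most $C\epsilon$ in $\chi(z)$, and at least $c$ in $\chi'(z)$. Define
\begin{equation}
H_z=\ketbra{\chi'(z)}{\chi'(z)}-\frac{\ketbra{\chi(z)}{\chi(z)}}{\Gamma\epsilon}.
\end{equation}
Then $h(H_z)-\epsilon\|H_z\|\ge c-C/\Gamma-C\epsilon$, which exceeds $c/2$ for a large constant $\Gamma$. So the numerator in Eq.~\eqref{dual} is at least a constant times $\epsilon^{1/k}$.

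For a unit vector $\psi$, the polynomial $P(z)=\langle\psi|\chi(z)\rangle$ has bounded degree, and
\begin{equation}
\bra\psi H_z\ket\psi=|P'(z)|^2-\frac{|P(z)|^2}{\Gamma\epsilon}\le C .
\end{equation}
If $P\equiv0$, this expression vanishes. Otherwise $P'/P=\sum_j(z-\zeta_j)^{-1}$, where the $\zeta_j$ are the roots of $P$. So the expression is positive only within $C\sqrt\epsilon$ of a root. The denominator in Eq.~\eqref{dual} is therefore at most $C\epsilon$.
\end{proof}

The last lemma represents a state by a Gaussian ensemble, in the spirit of Ref.~\cite{jozsa}.

\begin{lemma}\label{gauss}
Suppose that finitely many sets $U_i$ cover the unit sphere of $\mathbb C^m$, and that $\sigma_\phi+\epsilon\openone\le\tau_i$ for all $\phi\in U_i$. Then
\begin{equation}
R\Big(\frac{n\epsilon}{p_0}\Big)\le\frac1{p_0}\sum_i\gamma_i\,\tr\,\tau_i,\quad\gamma_i=\sup_{\phi\in U_i}\frac{\det\tau_i}{\det(\sigma_\phi+\epsilon\openone)} .
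\end{equation}
\end{lemma}

\begin{proof}
Let $G_X$ be the centred complex Gaussian measure on vectors $g\in\mathbb C^n$ with covariance $X$. Its density is $\pi^{-n}e^{-\bra gX^{-1}\ket g}/\det X$. For $X=\sigma_\phi+\epsilon\openone$ with $\phi\in U_i$, we thus have $G_X\le\gamma_iG_{\tau_i}$.

Let $\nu$ be the image of $\sum_i\gamma_i\|g\|^2\,dG_{\tau_i}(g)$ under $g\mapsto\ketbra gg/\|g\|^2$. Its mass is $\sum_i\gamma_i\tr\,\tau_i$, and
\begin{equation}
\tr(HX)=\int\bra gH\ket g\,dG_X\le\int(\tr H\omega)_+\,d\nu .
\end{equation}
Since $|\tr H(X-\sigma_\phi)|\le n\epsilon\|H\|$ and $\tr\,\sigma_\phi\ge p_0$, the measure $\nu/p_0$ satisfies Eq.~\eqref{LP} with $n\epsilon/p_0$ in place of $\epsilon$.
\end{proof}

\section{Proof of Result \ref{res3}}\label{appC}

Part (i) is Lemma~\ref{gap}.

\emph{Pure and antisymmetric states.}-- Both upper bounds follow from Eq.~\eqref{schmidt}, because the antisymmetric state is a mixture of the singlets $\ket{ij}-\ket{ji}$. Its lower bound is Lemma~\ref{curves} with $k=\infty$ and $\phi(z)=\chi(z)=\ket0+z\ket1$.

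For a pure state of Schmidt rank $d\ge2$, the set $K$ contains all states on $\mathbb C^d$. Take $H_\chi=\ketbra\chi\chi-(1-2\epsilon)\openone$, with $\chi$ uniformly distributed. The numerator in Eq.~\eqref{dual} is at least $\epsilon$. The event $|\langle\chi|\psi\rangle|^2\ge1-y$ has probability $y^{d-1}$, so the denominator is $\int_0^{2\epsilon}y^{d-1}dy=(2\epsilon)^d/d$. This gives the lower bound.

\emph{Generic states.}-- We use standard dimension theory \cite{harris}. Consider the set
\begin{equation}
\mathcal I=\{(L,[\phi],[\chi]):L(\phi\otimes\chi)=0\}.
\end{equation}
It is a vector bundle over $\mathbb P^{m-1}\times\mathbb P^{n-1}$. Its complex dimension exceeds that of the space of matrices $L$ by $m+n-2-r$. We call a point of $\mathcal I$ above $L$ a zero of $L$. At a zero, define on $\phi^\perp\oplus\chi^\perp$ the linear map
\begin{equation}
\mathcal J(\phi',\chi')=L(\phi'\otimes\chi)+L(\phi\otimes\chi').
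\end{equation}
As $L$ varies with $(\phi,\chi)$ fixed, $\mathcal J$ runs over all $r\times(m+n-2)$ matrices. We refer to its two summands as its blocks.

If $r>m+n-2$, almost every $L$ has no zero. Condition \eqref{cond} is then vacuous, and the exact cost is finite.

If $r=m+n-2$, every $L$ has a zero, because $r$ hyperplanes meet a projective variety of dimension $r$. The points of $\mathcal I$ at which $\mathcal J$ is singular, or at which its blocks have orthogonal ranges, form a null set. The two spaces have equal dimension, so the image of this set in the space of matrices is also null. Thus for almost every $L$, at every zero, $\mathcal J$ is invertible and its blocks have nonorthogonal ranges.

Nonorthogonality violates condition \eqref{cond}, so $N(\epsilon)\ge c\ln(1/\epsilon)$. Invertibility implies that there are finitely many zeros $(\phi_i,\chi_i)$, and that for unit vectors $\|L(\phi\otimes\chi)\|$ is at least a constant times the distance to them. Hence $s_{\rm A}(\phi)\ge c\min_i\dist(\phi,\phi_i)^2$, and Lemma~\ref{nets} gives
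\begin{equation}
N(\epsilon)\le C\int_0^2\frac{y^{2m-3}\,dy}{(y^2+\epsilon)^{m-1}}\le C\ln(1/\epsilon).
\end{equation}

If $r<m+n-2$, consider the matrices $L$ that have a zero at which $\mathcal J$ and both of its blocks have maximal rank. This set is nonempty and constructible. It is open by the implicit function theorem, since $\mathcal J$ is surjective. So its complement is null.

At such a zero, the ranks of the blocks add up to $\min(m-1,r)+\min(n-1,r)>r$. Their ranges therefore intersect nontrivially, and there is $(\phi',\chi')\in\ker\mathcal J$ with $L(\phi\otimes\chi')\ne0$. The implicit function theorem gives a holomorphic curve of zeros with this tangent vector. Its Taylor polynomials satisfy the hypotheses of Lemma~\ref{curves} for arbitrarily large $k$. These hypotheses are unaffected by projecting onto the local supports of $\rho$. Hence $\kappa\ge1$.

Finally, let also $2(r-n+2)\ge m$. The $r\times n$ matrices of rank at most $n-2$ form a variety of codimension $2(r-n+2)$. For almost every $L$, the $m$-dimensional space of maps $\chi\mapsto L(\phi\otimes\chi)$ therefore meets it only at $\phi=0$. By compactness, $\det(\sigma_\phi+\epsilon\openone)\ge c\epsilon$ for all unit $\phi$. Lemma~\ref{gauss}, with the single operator $\tau=2\openone$, gives $\kappa\le1$.

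\section{Proof of Result \ref{res4}}\label{appD}

For this state we may take
\begin{equation}
\sqrt6\,L(\phi\otimes\chi)=\Big(\sum_{i=0}^2\phi_i\chi_i,\ \sum_{i=0}^2\phi_i\chi_{i+1}\Big).
\end{equation}
Let $\chi(z)=(1,z,z^2,z^3)$. If $\phi$ is the coefficient vector of a polynomial $F$ of degree at most $2$, then
\begin{equation}\label{poly}
\sqrt6\,L(\phi\otimes\chi(z))=F(z)\,(1,z).
\end{equation}

\emph{Alice steers Bob.}-- Result~\ref{res1} gives $\kappa\le2$. For the converse take $F(z)=(z-z_1)(z-z_2)$, with $|z_1|\le1/4$ and $|z_2-1|\le1/4$. By Eq.~\eqref{poly}, $\sigma_\phi$ annihilates $\chi(z_1)$ and $\chi(z_2)$, and
\begin{equation}
\bra{\chi'(z_1)}\sigma_\phi\ket{\chi'(z_2)}=-\tfrac16|z_1-z_2|^2(1+\bar z_1z_2).
\end{equation}
For the normalised state, the real part of this element is at most $-c_1$, with a constant $c_1>0$. Define
\begin{align}
H_{z_1,z_2}={}&-\ketbra{\chi'(z_1)}{\chi'(z_2)}-\ketbra{\chi'(z_2)}{\chi'(z_1)}\nonumber\\
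&-c_1\openone-\frac1{\Gamma\epsilon}\sum_{j=1}^2\ketbra{\chi(z_j)}{\chi(z_j)} .
\end{align}
For a large constant $\Gamma$ we have $h(H_{z_1,z_2})-\epsilon\|H_{z_1,z_2}\|\ge c_1/2$. With Lebesgue measure on the two discs, the numerator in Eq.~\eqref{dual} is therefore at least a constant.

For a unit vector $\psi$ and $P(z)=\langle\psi|\chi(z)\rangle$, the expectation of $H_{z_1,z_2}$ is at most
\begin{equation}
2|P'(z_1)||P'(z_2)|-c_1-\frac{|P(z_1)|^2+|P(z_2)|^2}{\Gamma\epsilon}.
\end{equation}
This is bounded above, as $P'$ is bounded on the discs. If it is positive, then $|P'(z_j)|\ge c$ and $|P(z_j)|\le C\sqrt\epsilon$ for both $j$. As in Lemma~\ref{curves}, both $z_1$ and $z_2$ then lie within $C\sqrt\epsilon$ of roots of $P$. So the denominator in Eq.~\eqref{dual} is at most $C\epsilon^2$, and $\kappa=2$.

\emph{Bob steers Alice.}-- The vectors $\phi(z)=(-z,1,0)$ satisfy $L(\phi(z)\otimes\chi(z))=0$ and $L(\phi'(0)\otimes\chi(0))\ne0$. Lemma~\ref{curves}, with the parties exchanged, gives $\kappa\ge1$.

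For the upper bound, a unit vector $\chi$ of Bob leaves Alice with the operator $V_\chi^\dagger V_\chi$, where
\begin{equation}
V_\chi=\frac1{\sqrt6}\begin{pmatrix}\chi_0&\chi_1&\chi_2\\ \chi_1&\chi_2&\chi_3\end{pmatrix}.
\end{equation}
Its singular values $s_1\ge s_2$ satisfy $c\le s_1\le1$. Let $\delta$ be the power of $2$ with $\delta/2<\max(s_2,\sqrt\epsilon)\le\delta$. There are $O(\ln(1/\epsilon))$ possible values of $\delta$, and
\begin{equation}\label{detlow}
\det(V_\chi^\dagger V_\chi+\epsilon\openone)\ge c\,\delta^2\epsilon .
\end{equation}

For each $\delta$, fix a $\delta$-net of the unit row vectors in $\mathbb C^2$ up to phase, with $O(\delta^{-2})$ points. Since $s_2\le\delta$, some net point $g$ satisfies $\|gV_\chi\|\le2\delta$.

For every unit $g$, the linear map $\chi\mapsto gV_\chi$ from $\mathbb C^4$ to $\mathbb C^3$ is surjective. Let the unit vector $\chi_g$ span its kernel. By compactness in $g$, our $\chi$ lies within $C\delta$ of its orthogonal projection onto this kernel. Therefore
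\begin{equation}
V_\chi^\dagger V_\chi+\epsilon\openone\le\tau_{g,\delta}:=2V_{\chi_g}^\dagger V_{\chi_g}+C\delta^2\openone .
\end{equation}
The matrix $V_{\chi_g}$ has rank one, because $gV_{\chi_g}=0$. Hence $\det\tau_{g,\delta}\le C\delta^4$.

Apply Lemma~\ref{gauss} with the parties exchanged, grouping the vectors $\chi$ by the pair $(g,\delta)$. By Eq.~\eqref{detlow}, each pair contributes at most $C\delta^2/\epsilon$. Each value of $\delta$ thus contributes at most $C/\epsilon$, and $R(C\epsilon)\le C\epsilon^{-1}\ln(1/\epsilon)$. Equation~\eqref{NR} now gives $\kappa=1$.

\end{document}
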